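\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\lk}{\mathfrak{k}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lt}{\mathfrak{t}}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{On the equivariant perfection of the complex moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jeffrey, Kiem and Kirwan that the
norm square of the complex moment map on a hyperk\"ahler manifold is
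equivariantly perfect if its downward trajectories are relatively compact.
Their criterion for hyperk\"ahler Kirwan surjectivity follows by induction
over the strata.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a hyperk\"ahler manifold, with metric $g$ and complex structures
$\ii,\jj,\kk$. Let a compact connected Lie group $K$ act on $M$, preserving
these structures, with moment map $\mu=(\mu_1,\mu_2,\mu_3)$. A basic
question about the hyperk\"ahler quotient $\mu^{-1}(0)/K$ is whether the
Kirwan map
\[
\kappa:H^*_K(M)\longrightarrow H^*_K(\mu^{-1}(0))
\]
is onto. (Coefficients are rational throughout.) McGerty and Nevins showed
that the answer is yes for quiver varieties \cite{MN1} and no in general
\cite{MN2}.

Jeffrey, Kiem and Kirwan \cite{JKK}, building on \cite{k6}, approach the
question through the function $f=\|\mu_\cc\|^2$ and its zero set $W$, where
$\mu_\cc=\mu_2+\sqrt{-1}\mu_3$. As in \cite{JKK}, we call $-f$
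\emph{flow-closed} if each forward trajectory of $-\grad f$ lies in a
compact set. In that case let $S_c$ be the set of points along whose
trajectories $f$ tends to $c$. The connected components of the sets $S_c$
are the \emph{Morse strata}. Our purpose is to give a simpler proof of the
central cohomological result of that paper \cite[Theorems 1.2 and 5.1]{JKK},
under exactly its hypotheses.

\begin{theorem}\label{perfect}
If $-f$ is flow-closed, then the Morse strata of $f$ form a
$K$-equivariantly perfect stratification. More precisely:
\begin{enumerate}
\item the sets $\bigcup_{b\le c}S_b$ are open;
\item each stratum $S$ is a locally closed $K$-invariant smooth submanifold,
and the flow is a deformation retraction of $S$ onto the set of critical
points in $S$;
\item if $S$ has codimension $d$ and is a closed subset of a $K$-invariant
open set $U$, then the Thom--Gysin sequence breaks into short exact sequences
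\[
0\to H_K^{*-d}(S)\to H_K^*(U)\to H_K^*(U\setminus S)\to 0 .
\]
\end{enumerate}
\end{theorem}

The only earlier proof we know is that of \cite[\S5]{JKK}, which later work
quotes \cite[Theorem 3.3]{Fisher}. It indexes the critical sets and shows
that an auxiliary function is Morse--Bott. It then studies the Hessian of
$f$ on the quaternionic span of the orbit directions, by means of a
$4\times4$ block matrix with noncommuting entries and an adjugate. Finally
it constructs minimizing manifolds and appeals to Kirwan's theory of
minimally degenerate functions \cite{Kir}.

We replace these steps by two observations at a single critical point.
\begin{enumerate}
\item Modulo the tangent space of a torus fixed set, a null vector of the
Hessian lies in the \emph{complex} span of the orbit directions. There the
Hessian is a single Lie bracket (Lemma \ref{hessian}).
\item It follows that $f$ has a local minimum on a centre-stable manifold,
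which must then coincide with the stratum (Proposition \ref{smooth}).
\end{enumerate}
The theory of minimally degenerate functions is not needed. We use only
three classical facts, stated in \S2. The pointwise approach is close in
spirit to the theorem of Holm and Karshon \cite{HK} that minimal degeneracy
is a local condition. Lemmas \ref{second} and \ref{critical} come from
\cite{JKK}, and we include their short proofs. The concluding Euler class
argument is that of \cite{AB,Kir}.

To get from perfection to surjectivity, one attaches the strata one at a
time. We call the stratification \emph{inductive} if this is possible, that
is, if the strata can be well-ordered so that every initial segment has open
union. We then obtain the criterion \cite[Theorems 1.3 and 4.8]{JKK}.

\begin{theorem}\label{criterion}
Let the frame $\{\ii,\jj,\kk\}$ be general. Suppose that $-f$ is flow-closed
on $M$, with inductive stratification, and that $-\|\mu_1\|^2$ is
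flow-closed on $W$. Then $\kappa$ is surjective. If moreover $0$ is a
regular value of $\mu$, then $W$ is smooth and $H_K^*(M)$ surjects onto
$H^*(\mu^{-1}(0)/K)$.
\end{theorem}

The word ``inductive'' does not appear in \cite{JKK}. The property is
automatic for the finite stratifications of \cite{Kir}, and it is used
tacitly in the proof of \cite[Corollary 4.7]{JKK}, where surjectivity is
inferred from perfection. Remark \ref{order} shows that this inference can
fail without it. The property holds unless $f$ has an infinite strictly
decreasing sequence of critical values, and in particular it holds for all
linear actions. For a stratification which is not inductive, neither the
argument of \cite{JKK} nor ours proves surjectivity, and we do not know
whether it is true. Theorem \ref{perfect} is not affected by this point.

In \S2 we fix notation and collect the standard tools. In \S3 we deduce
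Theorem \ref{criterion} from Theorem \ref{perfect}, which is proved in \S4.
Linear actions are treated in \S5. The partial desingularization of
\cite[\S3]{JKK} is independent of these results and is not considered here.

\section{Moment maps and gradient flows}

Identify the Lie algebra $\lk$ of $K$ with its dual by an invariant inner
product, and write $a_x\in T_xM$ for the infinitesimal action of $a\in\lk$.
We choose the sign of $\mu$ so that the gradients of $\mu_1\cdot a$,
$\mu_2\cdot a$, $\mu_3\cdot a$ at $x$ are $\ii a_x$, $\jj a_x$, $\kk a_x$.
Then $\mu_\cc:M\to\lieg=\lk\otimes\cc$ is $\ii$-holomorphic, and
$\mu_1+\sqrt{-1}\mu_2$ is $\kk$-holomorphic. So each of $f$ and
$\|\mu_1\|^2$ is real analytic in suitable local coordinates.

For $\xi=a+\sqrt{-1}b\in\lieg$ put $\bar\xi=a-\sqrt{-1}b$ and
$\xi_x=a_x+\ii b_x$. Let $\lk_x\subset\lieg_x\subset T_xM$ be the images of
$\lk$ and $\lieg$ under $\xi\mapsto\xi_x$. Since $\mu_\cc$ is equivariant
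and holomorphic, and $\kk=-\jj\ii$, we have
\begin{equation}\label{basic}
d\mu_\cc(\xi_x)=[\xi,\mu_\cc(x)],\qquad
\grad f(x)=2\jj\,\bigl(\overline{\mu_\cc(x)}\bigr)_x .
\end{equation}

We shall use the following three results.

\medskip\noindent
\emph{The \L ojasiewicz inequality} \cite[Proposition 6.8]{BM}. If $h$ is
real analytic near a critical point $x$, then there are $\epsilon>0$ and
$0<\theta<1$ such that $\|\grad h\|\ge\epsilon|h-h(x)|^\theta$ near $x$. The
choice of metric affects only $\epsilon$.

\medskip\noindent
\emph{The centre-stable manifold theorem} (\cite{Kelley}, \cite[\S5A]{HPS}).
Let $x$ be a zero of a smooth vector field and let $1\le r<\infty$. There
are an open neighbourhood $V$ of $x$ and a closed $C^r$ submanifold $\Sigma$
of $V$ through $x$ with the following properties. The vector field is
tangent to $\Sigma$. Every forward trajectory which stays in $V$ lies in
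$\Sigma$. The space $T_x\Sigma$ is the sum of the generalized eigenspaces of
the linearization at $x$ for the eigenvalues with real part $\le0$.

\medskip\noindent
\emph{The Atiyah--Bott lemma} (\cite[Proposition 13.4]{AB},
\cite[\S5]{Kir}). Let a compact connected group $L$ act on a complex vector
bundle over a connected space $Y$. Suppose that a subtorus of $L$ acts
trivially on $Y$ and fixes no nonzero vector in the fibres. Then the
equivariant Euler class is not a zero divisor in $H_L^*(Y)$.

\medskip
The next lemma is the argument of \L ojasiewicz. It was applied to moment
maps by Duistermaat (see \cite{Lerman}), and in the hyperk\"ahler setting by
Fisher \cite{Fisher}. Let $h$ be $f$ or $\|\mu_1\|^2$, and let $\phi_t$ be
the flow of $-\grad h$. Let $S_c(h)$ be the set of points $y$ whose forward
trajectory lies in a compact set and satisfies $h(\phi_ty)\to c$.

\begin{lemma}\label{flow}
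\begin{enumerate}
\item Let $x$ be a critical point with $h(x)=c$, and let $V$ be a
neighbourhood of $x$. A trajectory starting close enough to $x$ stays in $V$
for as long as $h\ge c$ on it.
\item The flow extends to a $K$-equivariant deformation retraction of
$S_c(h)$ onto the set of critical points with value $c$.
\item If $-h$ is flow-closed, then $\bigcup_{b\le c}S_b(h)$ is open.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $V$ to be a compact ball on which the \L ojasiewicz inequality
holds. While a trajectory is in $V$ and $h>c$, we have
\[
-\tfrac{d}{dt}(h-c)^{1-\theta}
=(1-\theta)(h-c)^{-\theta}\|\grad h\|^2\ge\epsilon(1-\theta)\|\grad h\|.
\]
So the distance it travels from its starting point $y$ is at most
$(h(y)-c)^{1-\theta}/(\epsilon(1-\theta))$. This tends to $0$ as $y\to x$,
which proves (1).

The trajectory of a point $y\in S_c(h)$ accumulates at a critical point $x$
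with value $c$. Given $V$ as above, (1) provides a time $s$ such that, for
all $y'$ near $y$ and $t\ge s$, either $\phi_ty'\in V$ or $h(\phi_ty')<c$.
The second alternative is excluded when $y'\in S_c(h)$. As $V$ can be
arbitrarily small, $\phi_ty\to x$ and the extended flow on
$[0,\infty]\times S_c(h)$ is continuous at $(\infty,y)$. This proves (2). By
the inequality, $c$ is the only critical value taken in $V$. So if $-h$ is
flow-closed, then $\lim h(\phi_ty')\le c$ for every $y'$ near $y$, which
gives (3).
\end{proof}

\section{The criterion for surjectivity}

Fix a maximal torus $T$ of $K$. To a point of $M$ we attach the identity
component $T_j$ of its stabilizer in $T$, and the component $Z_j$ of the
fixed set of $T_j$ which contains the point. By the slice theorem, only
countably many pairs $(T_j,Z_j)$ occur. The component of $\mu$ along
$\lt_j=\operatorname{Lie}T_j$ is a constant $m_j\in\lt_j\otimes\rr^3$ on
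$Z_j$.

\begin{definition}
The frame $\{\ii,\jj,\kk\}$ is \emph{general} if no $m_j$ has the form
$(a,0,0)$ with $a\ne0$.
\end{definition}

This excludes at most countably many choices of $\ii\in S^2$. Every frame
which is general in the sense of \cite[Definition 4.3]{JKK} is general in
this sense.

\begin{lemma}[cf.\ {\cite[Proposition 4.5]{JKK}}]\label{second}
Suppose that the frame is general and $-\|\mu_1\|^2$ is flow-closed on $W$.
Then $\mu^{-1}(0)$ is a $K$-equivariant deformation retract of $W$. If $0$
is a regular value of $\mu$, then $W$ is smooth.
\end{lemma}

\begin{proof}
The gradient of $\|\mu_1\|^2$ is $2\ii\,\mu_1(x)_x$. By \eqref{basic}, along
its downward flow $\phi_t$ the map $\mu_\cc$ obeys the linear equation
$\dot\mu_\cc=-2\sqrt{-1}\,[\mu_1,\mu_\cc]$. Thus
$\mu_\cc\circ\phi_t=A_t\mu_\cc$ for a smooth $GL(\lieg)$-valued function
$A_t$. So the flow preserves $W$, and it preserves the rank of $d\mu_\cc$ at
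points of $W$.

Let $x\in W$ be critical for $\|\mu_1\|^2$. After moving $x$ by $K$, we may
assume that $a=\mu_1(x)$ lies in $\operatorname{Lie}T$. Since $a_x=0$, the
pair attached to $x$ has $a\in\lt_j$ and $m_j=(a,0,0)$. Hence $a=0$.
Therefore $W\subset S_0(\|\mu_1\|^2)$, and Lemma \ref{flow}(2) gives the
retraction. If $0$ is a regular value of $\mu$, then $d\mu_\cc$ is onto near
$\mu^{-1}(0)$, and hence everywhere on $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By Lemmas \ref{flow}(2) and \ref{second}, the open set $S_0=S_0(f)$ retracts
equivariantly onto $W$ and then onto $\mu^{-1}(0)$. Rational cohomology is
dual to homology, so it suffices to show that $H^K_*(S_0)\to H^K_*(M)$ is
injective.

Let $(S^\alpha)$ be the well-ordered family of strata outside $S_0$, and put
$U_\alpha=S_0\cup\bigcup_{\gamma\le\alpha}S^\gamma$. Suppose that a nonzero
class in $H_*^K(S_0)$ vanishes in $M$. Chains have compact support, so there
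is a least $\alpha$ for which it vanishes in $U_\alpha$. By the dual of
Theorem \ref{perfect}(3), it vanishes in $U_\alpha\setminus S^\alpha$. By
compactness again, it then vanishes in $S_0$ or in some $U_\gamma$ with
$\gamma<\alpha$. This is a contradiction.

If $0$ is a regular value of $\mu$, then $W$ is smooth by Lemma
\ref{second}. Also $K$ has finite stabilizers on $\mu^{-1}(0)$, so
$H_K^*(\mu^{-1}(0))\cong H^*(\mu^{-1}(0)/K)$.
\end{proof}

\begin{remark}\label{order}
Suppose that the critical values of $f$ contain no infinite strictly
decreasing sequence. Order the strata by their critical values, and
enumerate those with equal value arbitrarily. By Theorem \ref{perfect}(1)
and (2), this makes the stratification inductive.

Without some such ordering, perfection does not imply surjectivity. Let
$\Omega$ be the complement of the ray $(-\infty,1]\times\{0\}$ in
$\rr\times\cc$, with coordinates $(s,w)$, and let $p_n=(1+1/n,0)$. Let
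$X\to\Omega$ be a principal $U(1)$-bundle away from the points $p_n$,
completed over each $p_n$ by the Hopf map
$(z_1,z_2)\mapsto p_n+(|z_1|^2-|z_2|^2,2z_1z_2)$. Give the $4$-manifold $X$
an invariant metric which is flat near the fixed points and makes $ds$
orthogonal to $dw$. The downward flow of $s^2$ preserves $w$, and when $w=0$
it converges to a fixed point. So $-s^2$ is flow-closed. Each non-minimal
stratum is a disc with nonzero normal weight, so all the conclusions of
Theorem \ref{perfect} hold. However,
\[
H^1_{U(1)}(X)=H^1(\Omega)=0,\qquad H^1_{U(1)}(s^{-1}(0))=H^1(\cc^*)\neq0 .
\]
This example is not hyperk\"ahler. It concerns only the passage from
perfection to surjectivity.
\end{remark}

\section{Morse strata of the complex moment map}

We now prove Theorem \ref{perfect}. Let $x$ be a critical point of $f$, and
write $c=f(x)$ and $\beta=\mu_\cc(x)=\beta_2+\sqrt{-1}\beta_3$.

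\begin{lemma}[cf.\ {\cite[Lemmas 5.2 and 5.3]{JKK}}]\label{critical}
The elements $\beta_2,\beta_3$ commute, and the torus $T_\beta$ which they
generate fixes $x$. On the component $Z$ of the fixed set of $T_\beta$
containing $x$, we have
\begin{equation}\label{pyth}
f=c+\|\mu_\cc-\beta\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{basic} we have $\bar\beta_x=0$, so
$0=d\mu_\cc(\bar\beta_x)=[\bar\beta,\beta]=2\sqrt{-1}\,[\beta_2,\beta_3]$.
Since $(\beta_2)_x=\ii(\beta_3)_x$,
\[
\|(\beta_2)_x\|^2=g(\ii(\beta_3)_x,(\beta_2)_x)
=d\mu_1((\beta_2)_x)\cdot\beta_3=[\beta_2,\mu_1(x)]\cdot\beta_3=0 .
\]
Thus $(\beta_2)_x=(\beta_3)_x=0$. For $l=2,3$ the gradient of
$\mu_l\cdot\beta_l$ vanishes along $Z$. So
$(\mu_l-\beta_l)\cdot\beta_l=0$ on $Z$, which gives \eqref{pyth}.
\end{proof}

Let $H$ be the Hessian of $f$ at $x$, viewed as a self-adjoint endomorphism
of $T_xM$.

\begin{lemma}\label{hessian}
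$\ker H\subset T_xZ+\lk_x$.
\end{lemma}

\begin{proof}
The torus $T_\beta$ acts on the complex vector space $(T_xM,\ii)$. Write
$T_xM=T_xZ\oplus N$, where $N$ is the sum of the nonzero weight spaces. Let
$B$ be the endomorphism by which $\bar\beta$ acts. Equivalently, $B$ is the
derivative at $x$ of the vector field $y\mapsto\bar\beta_y$. A nonzero
weight cannot vanish on both $\beta_2$ and $\beta_3$, so $B$ is invertible
on $N$ and $\ker B=T_xZ$. The map $\xi\mapsto\xi_x$ is
$T_\beta$-equivariant, so $B\xi_x=[\bar\beta,\xi]_x$.

Differentiating the formula for $\grad f$ in \eqref{basic} gives
\begin{equation}\label{hess}
Hv=2\jj\Bigl(Bv+\bigl(\overline{d\mu_\cc(v)}\bigr)_x\Bigr).
\end{equation}
For $v=\xi_x$ we have $\overline{d\mu_\cc(v)}=[\bar\xi,\bar\beta]$, and so
\begin{equation}\label{bracket}
H\xi_x=2\jj\,[\bar\beta,\xi-\bar\xi]_x=2\jj B(\xi-\bar\xi)_x .
\end{equation}

Suppose that $Hv=0$. As $H$ commutes with $T_\beta$, we may assume that
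$v\in N$. By \eqref{hess}, $Bv$ lies in $N\cap\lieg_x$. The automorphism
$B|_N$ preserves this subspace, so $v=\xi_x$ for some $\xi\in\lieg$. Now
\eqref{bracket} gives $(\xi-\bar\xi)_x\in T_xZ$. Hence
$2v=(\xi-\bar\xi)_x+(\xi+\bar\xi)_x\in T_xZ+\lk_x$.
\end{proof}

From now on we assume that $-f$ is flow-closed.

\begin{proposition}\label{smooth}
The set $S_c$ is a locally closed smooth submanifold of $M$, with components
of possibly different dimensions, and $T_xZ\subset T_xS_c$.
\end{proposition}

\begin{proof}
Fix $r\ge4$, and let $\Sigma$ be a $C^r$ centre-stable manifold of
$-\grad f$ at $x$. Then $T_x\Sigma$ is the sum of the eigenspaces of $H$
with eigenvalue $\ge0$. By Lemma \ref{flow}(1), a trajectory which starts
near $x$ and has $f\ge c$ for all time lies in $\Sigma$. In particular
$S_c\subset\Sigma$ near $x$. To prove the reverse inclusion, we first show
that $f\ge c$ on $\Sigma$ near $x$.

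Choose a subspace $\mathfrak m\subset\lk$ which $a\mapsto a_x$ maps
isomorphically onto a complement of $T_xZ$ in $T_xZ+\lk_x$. The map
$(a,z)\mapsto\exp(a)z$ embeds a neighbourhood of $(0,x)$ in
$\mathfrak m\times Z$ as a submanifold $R$ with $T_xR=T_xZ+\lk_x$. The flow
is equivariant, so it preserves each translate $kZ$, and $f\ge c$ on $kZ$ by
\eqref{pyth}. Therefore $\grad f$ is tangent to $R$, and $R\subset\Sigma$
near $x$. By Lemma \ref{hessian}, $H$ is positive definite on the orthogonal
complement of $T_xR$ in $T_x\Sigma$.

Every point of $\Sigma$ near $x$ lies on a short unit speed geodesic
$\gamma$ of $\Sigma$ which leaves $R$ orthogonally at a point near $x$. We
have $f(\gamma(0))\ge c$. Also $(f\circ\gamma)'(0)=0$, because $\grad f$ is
tangent to $R$. Finally $(f\circ\gamma)''>0$, because the Hessian of
$f|_\Sigma$ is continuous and agrees with $H$ at $x$. Hence $f\ge c$ on
$\Sigma$ near $x$.

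Consider a trajectory starting on $\Sigma$ close to $x$. Until it leaves a
small ball about $x$, it stays on $\Sigma$ and so has $f\ge c$. By Lemma
\ref{flow}(1) it therefore never leaves the ball. Its limiting value is then
at least $c$, and it is at most $c$ by Lemma \ref{flow}(3). Thus
$S_c=\Sigma$ near $x$, and $T_xZ\subset T_xR\subset T_xS_c$.

The maps $\phi_t$ are local diffeomorphisms with $\phi_t^{-1}(S_c)=S_c$, and
every trajectory in $S_c$ converges to a critical point with value $c$. So
$S_c$ is a $C^r$ submanifold near each of its points. This holds for every
$r\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perfect}]
The strata are $K$-invariant because $K$ is connected. So (1) and (2) follow
from Lemma \ref{flow} and Proposition \ref{smooth}. Part (3) is trivial when
$d=0$. Let $S$ be a stratum of positive codimension, with normal bundle $E$.
Its set $C$ of critical points is connected, by (2).

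We claim that $\mu_\cc(C)$ is a single $K$-orbit. Let $y\in C$, and let
$x\in C$ be close to $y$. By the slice theorem, after moving $x$ by $K$ we
may assume that its stabilizer fixes the short geodesic from $x$ to $y$. Then
$y$ lies in the set $Z$ attached to $x$ in Lemma \ref{critical}. Since
$f(y)=f(x)$, equation \eqref{pyth} gives $\mu_\cc(y)=\mu_\cc(x)$. So the
$K$-orbit of $\mu_\cc$ is locally constant on $C$, and the claim follows.

Pick $\beta\in\mu_\cc(C)$ and put $Y=C\cap\mu_\cc^{-1}(\beta)$. The
stabilizer $L$ of $\beta$ in $K$ is the centralizer of the torus $T_\beta$,
so it is connected. We have $C\cong K\times_LY$. Hence $Y$ is connected and
\[
H_K^*(S)\cong H_K^*(C)\cong H_L^*(Y).
\]
The torus $T_\beta$ acts trivially on $Y$, by Lemma \ref{critical}. It fixes
no nonzero vector of $E|_Y$, by Proposition \ref{smooth}. As $Y$ is
connected, a generic circle in $T_\beta$ has the same properties. This circle
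is central in $L$, so requiring its weights to be positive gives $E|_Y$ an
$L$-invariant complex structure. In particular $E$ is orientable. By the
Atiyah--Bott lemma, its equivariant Euler class $e$ is not a zero divisor in
$H_K^*(S)$.

The Gysin map $H_K^{*-d}(S)\to H_K^*(U)$, followed by restriction to $S$, is
multiplication by $e$. The Gysin map is therefore injective, which proves
(3).
\end{proof}

\section{Linear actions on quaternionic vector spaces}

We finish by recovering \cite[Proposition 1.4]{JKK}.

\begin{corollary}
Let $K$ act linearly on $M=\mathbb H^n$, and let the frame be general. If
$-f$ is flow-closed, then $H^*(BK)\to H_K^*(\mu^{-1}(0))$ is surjective.
\end{corollary}

\begin{proof}
By Lemma \ref{critical}, a critical point $x$ of $f$ can be moved by $K$ so
that $T_\beta\subset T$. Then $\beta_2,\beta_3\in\lt_j$ for the pair
$(T_j,Z_j)$ attached to $x$, so they are the last two components of $m_j$.
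Thus, for any $M$, each pair accounts for at most one critical value. A
linear action has finitely many pairs, so its stratification is inductive by
Remark \ref{order}. For a linear action $-\|\mu_1\|^2$ is flow-closed, by a
theorem of Sjamaar \cite[\S4]{Sja}. Hence Theorem \ref{criterion} applies.
\end{proof}

When $K$ is a torus acting linearly, $-f$ is always flow-closed
\cite[Theorem 3.5]{Fisher}.

\end{document}
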